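\documentclass[oneside,leqno]{amsart}
\usepackage{amssymb,amsmath,tabularx}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\m{{\mathbf m}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\EQ}{\E_\Q}
\newcommand{\KL}{\mathrm{KL}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Statistically self-affine measures and sets]{On the dimension of statistically self-affine measures and sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W_i,g_i)_{i\le N}$ be a random finite family of positive weights and invertible affine maps of $\R^d$. Let $\mu$ be the associated Mandelbrot measure, so that $\mu=\sum_{i\le N}W_i\,g_i\mu_i$ with independent copies $\mu_i$ of $\mu$. Assuming logarithmic moments and contraction on average, we prove that $\mu$ is almost surely exact dimensional. Its dimension is obtained from the Ledrappier--Young formula for the mean measure $\E\mu$ by truncating each entropy at the entropy of the cascade. No separation, irreducibility or discreteness is assumed. We also treat projections and slices along the Oseledets flag. Together with a projection theorem of Li, Pan and Zhang, this gives the Hausdorff and box dimension of random recursive sets built from finitely many affine maps with Zariski dense linear parts, under the strong open set condition, for every $d$.
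\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statistically self-affine measures}
Let $G$ be the group of invertible affine maps of $\R^d$. We write $a(g)$ for the linear part of $g\in G$, $g\rho$ for the image of a measure $\rho$ under $g$, and $|\rho|$ for the total mass of $\rho$. Consider a random integer $N\ge0$ and a random family $(W_i,g_i)_{1\le i\le N}$ in $(0,\infty)\times G$ with $\E\sum_iW_i=1$. Any dependence within the family is allowed. Repeating this choice independently at all vertices of a tree produces a random measure $\mu$ on $\R^d$ such that
\begin{equation}\label{eq:mu}
\mu=\sum_{i=1}^NW_i\,g_i\mu_i ,
\end{equation}
where, given the family, the $\mu_i$ are independent copies of $\mu$. It is called a statistically self-affine measure, or Mandelbrot measure. We ask whether $\mu$ is \emph{exact dimensional}, i.e. whether $\log\mu(B(x,\eps))/\log\eps$ tends to a constant $\dim\mu$ for $\mu$-a.e. $x$ as $\eps\to0$, and what this constant is.

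The weights alone form a multiplicative cascade, see Mandelbrot \cite{Ma} and Kahane, Peyri\`ere \cite{KP}. It is governed by the entropy
$$h=-\E\sum_iW_i\log W_i .$$
For similarities the theory goes back to Falconer \cite{Fa1}, Graf \cite{Gr} and Mauldin, Williams \cite{MW}. Falconer and Jin \cite{FJ} proved exact dimensionality of cascades on a fixed self-similar set with arbitrary overlaps. Barral and Feng \cite{BF1} found that the dimension of a coordinate projection of a planar cascade results from a competition between $h$ and the entropy of the projected mean measure; see also Barral, Jin \cite{BJ}.

For a deterministic family, exact dimensionality and a formula of Ledrappier--Young type \cite{LY} were established by Feng \cite{Fe}, after partial results in \cite{FH,BK}. Under separation and irreducibility assumptions the dimension was then identified by B\'ar\'any, Hochman, Rapaport \cite{BHR} for $d=2$, by Rapaport \cite{Ra} for $d=3$, and recently by Li, Pan, Zhang \cite{LPZ} for all $d$.

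For systems which are both random and non-conformal, the results we know are of two kinds. Those of the first kind concern maps which preserve the set of coordinate directions: carpets (Gatzouras, Lalley \cite{GL}, Troscheit \cite{Tr}), Sierpi\'nski sponges (Barral, Feng \cite{BF2}) and more general sponges (Barral, Brunet \cite{BB}, B\'ar\'any, K\"aenm\"aki, Rams \cite{BKR}). Those of the second kind require generic translations: absolutely continuous perturbations in Jordan, Pollicott, Simon \cite{JPS}, and Lebesgue almost all translations in Falconer, Miao \cite{FM}. The work closest to ours is \cite{BF2}, where formula \eqref{eq:adhoc} below was discovered for Sierpi\'nski sponges and proved by means of the $L^q$-spectrum.

\medskip

Here we show that exact dimensionality and this formula hold in general. The maps need not commute or be separated, their linear parts may be reducible, and their law may be discrete or continuous. We first give the result in a simple setting, followed by an example. The full statements, including the one for random sets, are in Section \ref{sec:results}.

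\subsection{A simplified version of the main result}
Define a probability measure $\theta$ on $G$ by
\begin{equation}\label{eq:theta}
\int F\,d\theta=\E\sum_iW_iF(g_i).
\end{equation}
The mean measure $\nu=\E\mu$ is $\theta$-stationary, i.e. $\nu=\int g\nu\,\theta(dg)$. Let $-\chi_1>\dots>-\chi_\ell$ be the distinct Lyapunov exponents of the linear parts under $\theta$. Let $\Pi^j$ be the orthogonal projection whose kernel is the random subspace of vectors contracted at a rate greater than $\chi_j$.

\begin{thm}\label{thm:adhoc}
Suppose that $N$ and the $W_i$ are bounded, that $h>0$, and that the $g_i$ lie in a compact subset of $G$ consisting of contractions. Then each $\Pi^j\nu$ is a.s. exact dimensional, with a deterministic dimension $\delta_j$. Put $\delta_0=H_0=0$ and $H_j=\sum_{i\le j}\chi_i(\delta_i-\delta_{i-1})$. Almost surely on $\{\mu\ne0\}$ the measure $\mu$ is exact dimensional and
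\begin{equation}\label{eq:adhoc}
\dim\mu=\sum_{j=1}^\ell\frac{\min(h,H_j)-\min(h,H_{j-1})}{\chi_j}.
\end{equation}
\end{thm}

In particular, $\dim\mu$ depends on the law of the family only through $\theta$ and $h$.

\begin{ex}
In the setting of Theorem \ref{thm:adhoc} take $d=2$, an integer $m\ge2$ and
$$g_i(x,y)=\Big(\frac{x+k_i}m,\ c_ix+a_iy+b_i\Big),\qquad k_i\in\{0,\dots,m-1\},$$
with random $k_i,a_i,b_i,c_i$. Assume that $\chi=-\E\sum_iW_i\log|a_i|>\log m$, and that under $\theta$ the conditional law of $b$ given $(k,a,c)$ has a density. Let $H$ be the Shannon entropy of $k$ under $\theta$. The first marginal of $\nu$ has dimension $H/\log m$, and $\nu$ is absolutely continuous with respect to the product of this marginal and Lebesgue measure. Hence $H_1=H$, $H_2=H+\chi$ and
$$\dim\mu=\frac{\min(h,H)}{\log m}+\min\Big(1,\frac{(h-H)^+}{\chi}\Big).$$
If $H<\log m$ and $h>H$, this is strictly smaller than the Lyapunov dimension.
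\end{ex}

\section{Notation and main results}\label{sec:results}

\subsection{Hypotheses}

\subsubsection{Assumptions on the weights}
Attach independent copies $(W_i(v),g_i(v))_{i\le N(v)}$ of the family to all finite words $v$ over the positive integers. Let $\T$ be the Galton--Watson tree in which the children of $v$ are $v1,\dots,vN(v)$. Set $W_\emptyset=1$, $g_\emptyset={\rm Id}$ and
$$W_{vi}=W_vW_i(v),\qquad g_{vi}=g_v\circ g_i(v).$$
Throughout we assume
\begin{equation}\tag{W}
\begin{gathered}
\E\sum_iW_i=1,\qquad \E\sum_iW_i|\log W_i|<\infty,\qquad h>0,\\
\E\Big[\Big(\sum_iW_i\Big)\log^+\sum_iW_i\Big]<\infty .
\end{gathered}
\end{equation}
Then the martingale $\sum_{|v|=n}W_v$ has a limit $Z$ with $\E Z=1$ (see \cite{Bi,Ly}), and $Z>0$ a.s. on the event that $\T$ is infinite. Let $Z(v)$ be the same limit for the subtree rooted at $v$. The formula $\m[v]=W_vZ(v)$ defines a measure $\m$ on the infinite rays of $\T$. Here $[v]$ is the set of rays through $v$.

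\subsubsection{Assumptions on the maps}
Let $(f_n)_{n\in\Z}$ be i.i.d. with the law $\theta$ from \eqref{eq:theta}, and let $A_n=a(f_n)$. We assume
\begin{equation}\tag{G}
\begin{gathered}
\E\big[\log^+\|A_1\|+\log^+\|A_1^{-1}\|+\log^+|f_1(0)|\big]<\infty,\\
\lim_{n\to\infty}\tfrac1n\E\log\|A_1\cdots A_n\|<0 .
\end{gathered}
\end{equation}
Then the limit $\pi(\xi)=\lim_ng_{\xi|n}(0)$ exists for $\m$-a.e. ray $\xi$ (see Section \ref{sec:change}), and we define
$$\mu=\pi\m,\qquad\nu=\E\mu .$$
Denote the distinct Lyapunov exponents by $0>-\chi_1>\dots>-\chi_\ell$ and their multiplicities by $d_j$. The Oseledets flag $\R^d=V^0\supset V^1\supset\dots\supset V^\ell=\{0\}$ is given by
$$V^j=\Big\{u:\ \lim_{n\to\infty}\tfrac1n\log|A_{-n}\cdots A_{-1}A_0u|<-\chi_j\Big\},\qquad 1\le j\le\ell .$$
It is always taken independent of the cascade, and ``almost surely'' refers to both. Let $\Pi^j$ be the orthogonal projection with kernel $V^j$; thus $\Pi^\ell={\rm Id}$. With $\KL$ denoting relative entropy, define the Furstenberg entropies
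\begin{equation}\label{eq:H}
H_j=\E\int_G\KL\big(\Pi^jg\nu\,\big|\,\Pi^j\nu\big)\,\theta(dg),\qquad0\le j\le\ell .
\end{equation}
Since $\Pi^j=\Pi^j\Pi^{j+1}$, we have $0=H_0\le H_1\le\dots\le H_\ell$. We will see in Proposition \ref{prop:mean} that these numbers are finite and that $\Pi^k\nu$ is a.s. exact dimensional with
\begin{equation}\label{eq:dimnu}
\dim\Pi^k\nu=\sum_{j=1}^k\frac{H_j-H_{j-1}}{\chi_j}.
\end{equation}
So \eqref{eq:H} agrees with the definition used in Theorem \ref{thm:adhoc}. Finally put
$$D_k=\sum_{j=1}^k\frac{\min(h,H_j)-\min(h,H_{j-1})}{\chi_j}.$$

\subsection{Main results}

\begin{thm}\label{thm:dim}
Assume {\rm(W)} and {\rm(G)}, and let $1\le k\le\ell$. Almost surely on $\{\mu\neq0\}$:
\begin{enumerate}
\item $\mu$ is exact dimensional, of dimension $D_\ell$;
\item $\Pi^k\mu$ is exact dimensional, of dimension $D_k$;
\item for $\Pi^k\mu$-a.e. $y$, the conditional measure $\mu_y$ of $\mu$ on $y+V^k$ is exact dimensional, of dimension $D_\ell-D_k$.
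\end{enumerate}
\end{thm}

The proof of (3) uses the following criterion, which extends the one in \cite{BF1}.

\begin{thm}\label{thm:ac}
Assume {\rm(W)} and {\rm(G)}, and let $1\le k\le\ell$.
\begin{enumerate}
\item If $h>H_k$, then $\Pi^k\mu\ll\Pi^k\nu$ a.s.
\item If $h<H_k$, then $\Pi^k\mu\perp\Pi^k\nu$ a.s. The same holds for $h=H_k$, unless $\sum_iW_i\,\Pi^kg_i\nu=\Pi^k\nu$ a.s.
\end{enumerate}
\end{thm}

\begin{rem}\
\begin{enumerate}
\item For a deterministic family, $\mu=\nu$ and $h\ge H_\ell$, and we recover the formula of \cite{Fe} for self-affine measures. For Sierpi\'nski sponges we recover the formula of \cite{BF2}, without the moment of order $q>1$ assumed there.
\item If $\ell=1$, for example for random similarities with any law and any overlaps, then $\dim\mu=\min(h/\chi_1,\dim\nu)$.
\item If $\nu$ has a density, then \eqref{eq:dimnu} gives $H_j=\sum_{i\le j}d_i\chi_i$. So $\dim\mu$ is the minimum of $d$ and the Lyapunov dimension, and $\mu$ has a density when $h>\sum_id_i\chi_i$. For Bernoulli measures with fixed matrices and randomly perturbed translations this is due to \cite{JPS}.
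\end{enumerate}
\end{rem}

We turn to sets. Let $(\phi_i)_{i\in I}$ be a finite family of contractions in $G$, with linear parts $a_i$. Let $\I$ be a random subset of $I$ such that $q_i=\P(i\in\I)>0$ and $\sum_iq_i>1$. Starting from the empty word, give each word $u$ the children $ui$, $i\in\I(u)$, where the $\I(u)$ are independent copies of $\I$. The \emph{random recursive set} $K$ consists of the points $\lim_n\phi_{i_1}\cdots\phi_{i_n}(0)$, where $i_1i_2\dots$ is a ray of this tree. The model includes fractal percolation on a self-affine set. It also includes an independent choice, at each vertex, among finitely many iterated function systems.

For a word $u$ let $\phi_u$, $a_u$, $q_u$ be the corresponding products. For a matrix $a$ with singular values $\alpha_1\ge\dots\ge\alpha_d$ and $s=k+\tau$, where $k\in\{0,\dots,d-1\}$ and $0\le\tau\le1$, let $\varphi^s(a)=\alpha_1\cdots\alpha_k\alpha_{k+1}^\tau$. The function
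\begin{equation}\label{eq:P}
P(s)=\lim_{n\to\infty}\frac1n\log\Sigma_n(s)=\inf_n\frac1n\log\Sigma_n(s),\qquad\Sigma_n(s)=\sum_{u\in I^n}q_u\varphi^s(a_u),
\end{equation}
is continuous and strictly decreasing on $[0,d]$, and $P(0)>0$.

\begin{thm}\label{thm:sets}
Assume that
\begin{enumerate}
\item the $a_i$ generate a Zariski dense subgroup of ${\rm GL}_d(\R)$;
\item there is a bounded open set $O$ with $\phi_iO\subset O$ for all $i\in I$, such that a.s. the sets $\phi_iO$, $i\in\I$, are disjoint, and $\P(K\cap O\ne\emptyset)>0$.
\end{enumerate}
Then $P$ has a unique zero $s_0\in(0,d]$, and almost surely on $\{K\ne\emptyset\}$
$$\dim_HK=\dim_BK=s_0 .$$
\end{thm}

Only maps which are chosen together have to be separated. The full system $(\phi_i)_{i\in I}$ may overlap in any way. For matrices of norm less than $1/2$ and almost all translations, this dimension formula was obtained in \cite{FM}. The deterministic case $\I=I$ is \cite[Theorem 1.1]{LPZ}. We take $I$ finite because the proof uses a projection theorem from \cite{LPZ}, stated below as Theorem \ref{thm:LPZ}. Theorems \ref{thm:dim} and \ref{thm:ac} do not depend on it.

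\subsection{Plan of the paper}
Consider the ball of radius $e^{-r}$ around a typical point $\pi(\xi)$. The rays which branch off $\xi$ at generation $n$ have total mass at most about $e^{-hn}$. The fraction of this mass which falls in the ball is governed by the deterministic measure $\nu$, transported by $g_{\xi|n}$. Optimizing over $n$ gives \eqref{eq:adhoc}.

The main difficulty is therefore to find the $\nu$-measure of the ellipsoids $g_{\xi|n}^{-1}B(\pi(\xi),e^{-r})$, whose shape and orientation vary with $n$ and $r$. This is Proposition \ref{prop:mean}, stated in Section \ref{sec:change} and proved in Section \ref{sec:mean}. The Ledrappier--Young theorems of \cite{Fe,BRH} cannot simply be quoted, because they require a discrete law $\theta$; the case of a single exponent is treated in \cite{Mu}. We use two-sided comparisons of likelihood ratios instead, in the manner of the proof of the Shannon--McMillan--Breiman theorem by Algoet and Cover \cite{AC}. Sections \ref{sec:exact}--\ref{sec:slices} prove Theorems \ref{thm:dim} and \ref{thm:ac}, and Section \ref{sec:sets} proves Theorem \ref{thm:sets}.

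\section{Change of measure}\label{sec:change}

\subsection{The Peyri\`ere measure}
As in \cite{KP,Ly}, we work under the probability measure
$$\Q(d\omega,d\xi)=\P(d\omega)\,\m_\omega(d\xi)$$
on pairs formed by a marked tree and a ray. Given the tree, $\xi$ has the law $\m/|\m|$. A statement holds $\Q$-a.s. exactly when, $\P$-a.s., it holds for $\m$-a.e. ray.

For $n\ge1$ let $\zeta_n$ consist of the family attached to the vertex $\xi|(n-1)$, the index $\xi_n$, and the marked subtrees of the other children of this vertex. The restriction of $\m$ to $[i]$ is $W_i$ times the cascade measure of the $i$-th subtree, and that subtree is independent of everything else. Hence the subtree at $\xi|1$, together with the rest of the ray, has the law $\Q$ and is independent of $\zeta_1$. By induction the $\zeta_n$ are i.i.d. They determine the tree and the ray.

We extend them to an i.i.d. sequence $(\zeta_n)_{n\in\Z}$ and keep the symbol $\Q$ for its law. Let $\vartheta$ be the shift, which is ergodic, and let $\F_n=\sigma(\zeta_m:m\le n)$. Let $(w_n,f_n)$ be the weight and the map selected in $\zeta_n$. Then $\EQ\log w_n=-h$ and $f_n$ has the law $\theta$. We use $(f_n)_{n\le0}$ to define the flag, which is thus $\F_0$-measurable. Put
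$$F_n=f_1\cdots f_n,\qquad S_n=A_1\cdots A_n,\qquad X=\pi(\xi)=\lim_nF_n(0).$$
The limit exists a.s., since by (G) the norms $\|S_n\|$ decay exponentially and $\log^+|f_n(0)|=o(n)$.

We write $X_n$, $\mu_n$, $V^j_n$, $\Pi^j_n$ for $X$, $\mu$, $V^j$, $\Pi^j$ composed with $\vartheta^n$. (The copies of $\mu$ in \eqref{eq:mu} will be denoted by $\mu(i)$ from now on.) Then $X=F_nX_n$ and $V^j_n=S_n^{-1}V^j$. The point $X_n$ is independent of $\F_n$ and has the law $\nu$. Therefore
\begin{equation}\label{eq:nun}
\nu_n:=F_n\nu\quad\text{is the conditional law of $X$ given $\F_n$.}
\end{equation}
The parts of $\mu$ which come from the rays through $\xi|n$, and from the rays which leave $\xi$ at step $n$, are
$$\mu^{(n)}=w_1\cdots w_n\,F_n\mu_n,\qquad\sigma_n=\mu^{(n-1)}-\mu^{(n)} .$$
The measure $\sigma_n$ is $\F_n$-measurable.

\subsection{Auxiliary estimates}
Until the end of Section \ref{sec:slices}, asymptotic statements hold $\Q$-a.s., and the terms $o(n)$, $o(r)$ are random. The next lemma collects three standard facts; for the last one compare \cite{LPP}.

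\begin{lem}\label{lem:basic}\
\begin{enumerate}
\item Let $U$ take countably many values, let $p$ be its conditional law given a $\sigma$-field $\mathcal A$, and let $p'(u)\ge0$ be $\mathcal A$-measurable. Then $\EQ[p'(U)/p(U)]\le\EQ\sum_up'(u)$.
\item If $U_r\ge0$ and $\EQ U_r$ grows at most polynomially in the integer $r$, then $U_r\le e^{o(r)}$.
\item Let $U$ be a real random variable and $U_n=U\circ\vartheta^n$. If $(U_0-U_1)^-$ is integrable, then $\EQ[U_0-U_1]=0$ and $U_n=o(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), condition on $\mathcal A$. For (2), use Markov's inequality and the Borel--Cantelli lemma. In (3), the ratio $(U_0-U_n)/n$ tends a.s. to $\EQ[U_0-U_1]\in(-\infty,\infty]$ by Birkhoff's theorem, and it tends to $0$ in probability.
\end{proof}

For an integer $r\ge1$ let $\D_r$ be the partition of $\R^d$ into dyadic cubes with side in $(e^{-r}/2,e^{-r}]$. Two cubes are \emph{neighbours} if their closures meet; each cube has $3^d$ neighbours, itself included. The cube $\D_r(x)$ containing $x$ lies in $B(x,\sqrt d\,e^{-r})$, and its neighbours cover $B(x,e^{-r}/2)$. So for any finite measure $\rho$
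$$\int\frac{\rho(B(x,e^{-r}/2))}{\rho(\D_r(x))}\,\rho(dx)\le3^d|\rho| .$$
As in Lemma \ref{lem:basic}(2), it follows that $\rho$ is exact dimensional of dimension $D$ whenever $\rho(\D_r(x))=e^{-Dr+o(r)}$ for $\rho$-a.e. $x$.

\begin{lem}\label{lem:ray}
We have $|\mu^{(n)}|=e^{-hn+o(n)}$ and $|X_n|\le e^{o(n)}$. Moreover
\begin{align}
\big\|S_n|_{V_n^j}\big\|&\le e^{-\chi_{j+1}n+o(n)},\qquad0\le j<\ell,\label{eq:O1}\\
\big\|\Pi^j_nS_n^{-1}\big\|&\le e^{\chi_jn+o(n)},\qquad1\le j\le\ell.\label{eq:O2}
\end{align}
\end{lem}

\begin{proof}
We have $0<|\mu_0|<\infty$ a.s., and
$$|\mu_0|\ge w_1|\mu_1|,\qquad1+|X_0|\le\big(1+\|A_1\|+|f_1(0)|\big)\big(1+|X_1|\big).$$
Apply Lemma \ref{lem:basic}(3) to $\log|\mu|$ and to $-\log(1+|X|)$. Since $w_1\cdots w_n=e^{-hn+o(n)}$, the first two claims follow.

The two-sided Oseledets theorem \cite{Ar} gives a splitting $\R^d=E^1\oplus\dots\oplus E^\ell$ with $V^j=\bigoplus_{i>j}E^i$ and two further properties. First, $|S_n^{-1}u|=e^{\chi_in+o(n)}|u|$ uniformly in $u\in E^i$. Second, the projections associated with the splitting $\bigoplus_iS_n^{-1}E^i$ have norms $e^{o(n)}$. Decomposing a vector of $V^j_n$ along the latter splitting gives \eqref{eq:O1}. Since $\Pi_n^jS_n^{-1}$ vanishes on $E^i$ for $i>j$, decomposing a vector along $\bigoplus_iE^i$ gives \eqref{eq:O2}.
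\end{proof}

\subsection{The mean measure along a typical ray}
Fix $1\le k\le\ell$ and write $\Pi=\Pi^k$. Let $C_r=\D_r(\Pi X)$ and
$$J_r(n)=-\log\Pi\nu_n(C_r)\in[0,\infty).$$
By \eqref{eq:nun}, this is the information carried by $C_r$ once the first $n$ maps are known.

\begin{prop}\label{prop:mean}
The numbers $H_j$ are finite. For $t\ge0$ put
$$\eta_k(t)=\sum_{j=1}^k(H_j-H_{j-1})\1_{\{t<1/\chi_j\}},\qquad\Gamma_k(t)=\int_t^\infty\eta_k(t')\,dt' .$$
Then for every $T>0$
$$\max_{0\le n\le Tr}\big|J_r(n)-r\,\Gamma_k(n/r)\big|=o(r).$$
\end{prop}

The case $n=0$ is \eqref{eq:dimnu}.

\section{Likelihood ratios -- proof of Proposition \ref{prop:mean}}\label{sec:mean}

When $r/\chi_{j+1}<n<r/\chi_j$ and $j\le k$, knowing $C_r$ and $\F_n$ amounts to knowing $X_n$ modulo $V^j_n$ with high precision. Each further map should then lower $J_r$ by $H_j$. We prove the two inequalities separately.

\begin{proof}[Proof of Proposition \ref{prop:mean}]
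{\sc Step 1, rough bounds.}
For $n\le n'$, Lemma \ref{lem:basic}(1) with $\mathcal A=\F_{n'}$ gives $\EQ[\Pi\nu_n(C_r)/\Pi\nu_{n'}(C_r)]\le1$. Summing over $n\le n'\le Tr$ and using Lemma \ref{lem:basic}(2), we get
\begin{equation}\label{eq:mono}
J_r(n')\le J_r(n)+o(r)\qquad\text{uniformly in }0\le n\le n'\le Tr .
\end{equation}
Similarly, $\EQ[\1_{\{|X|\le r\}}/\Pi\nu(C_r)]$ is at most the number of cubes meeting $B(0,r)$, which is $O(r^de^{dr})$. Hence
\begin{equation}\label{eq:rough}
J_r(0)\le dr+o(r).
\end{equation}

In Steps 2 and 4 we fix $0\le t<t'$ and put $n=\lfloor tr\rfloor$, $n'=\lfloor t'r\rfloor$.

\medskip
{\sc Step 2, lower bound.}
We claim that if $1\le j\le k$ and $t'<1/\chi_j$, then
\begin{equation}\label{eq:lower}
\liminf_{r\to\infty}\frac{J_r(n)-J_r(n')}r\ge(t'-t)H_j .
\end{equation}
Let $\mathbf P$ be the law of $(V^j,f_1,\Pi^jX)$. Let $\mathbf R$ be the law of the same triple with $f_1$ replaced by an independent map of law $\theta$. The first two coordinates $(V,g)$ have the same law under $\mathbf P$ and $\mathbf R$. Given them, the third has the law $\Pi^jg\nu$ under $\mathbf P$ and $\Pi^j\nu$ under $\mathbf R$. Thus $H_j=\KL(\mathbf P|\mathbf R)$.

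Fix a real number $H'<H_j$. By the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}, there is a bounded function $u$ with $\int u\,d\mathbf P-\log\int e^u\,d\mathbf R>H'$. By approximation in $L^1(\mathbf P+\mathbf R)$ and truncation, we may take $u$ Lipschitz. The function
$$\psi(V,g,y)=u(V,g,y)-\log\int e^{u(V,g',y)}\,\theta(dg')$$
is bounded and uniformly Lipschitz in $y$. It satisfies $\int e^{\psi(V,g,y)}\theta(dg)=1$, and Jensen's inequality gives $\int\psi\,d\mathbf P>H'$.

For $x\in\R^d$ let
$$M(x)=\exp\sum_{m=n}^{n'-1}\psi\big(V_m^j,f_{m+1},\Pi^j_mF_m^{-1}x\big).$$
Since $f_{m+1}$ is independent of $\F_m$, we have $\EQ[M(x)|\F_n]=1$ for each fixed $x$. Write $x_C$ for the centre of a cube $C$. Lemma \ref{lem:basic}(1) with $\mathcal A=\F_{n'}$ yields
$$\EQ\Big[M(x_{C_r})\frac{\Pi\nu_n(C_r)}{\Pi\nu_{n'}(C_r)}\Big]\le\EQ\sum_{C\in\D_r}M(x_C)\,\Pi\nu_n(C)=1 .$$
Therefore $J_r(n)-J_r(n')\ge\log M(x_{C_r})-o(r)$.

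Now $X-\Pi X\in V^k\subset V^j$, so $\Pi_m^jF_m^{-1}\Pi X=\Pi^j_mX_m$. By \eqref{eq:O2} and $\chi_jt'<1$,
$$\max_{m\le n'}\big|\Pi_m^jF_m^{-1}x_{C_r}-\Pi^j_mX_m\big|\le\sqrt d\,e^{-r}\max_{m\le n'}\|\Pi^j_mS_m^{-1}\|\longrightarrow0 .$$
By the Lipschitz property and Birkhoff's theorem,
$$\log M(x_{C_r})=\sum_{m=n}^{n'-1}\psi(V^j_m,f_{m+1},\Pi^j_mX_m)+o(r)=(n'-n)\int\psi\,d\mathbf P+o(r).$$
Letting $H'\uparrow H_j$ proves \eqref{eq:lower}. For $j=k=\ell$ and $t=0$, a comparison with \eqref{eq:rough} shows that $H_\ell\le d\chi_\ell$. So all $H_j$ are finite.

\medskip
{\sc Step 3, a chain rule.}
Since $H_j<\infty$, a.s. $\Pi^jf_1\nu\ll\Pi^j\nu$. Put
$$\lambda^j_1=\frac{d\,\Pi^jf_1\nu}{d\,\Pi^j\nu}(\Pi^jX),\qquad\lambda_m^j=\lambda^j_1\circ\vartheta^{m-1}.$$
Densities are always taken as limits along dyadic cubes, so they are jointly measurable. The variables $\log\lambda^j_m$ are integrable, with mean $H_j$.

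For $m>n$ the linear part of $f_{n+1}\cdots f_{m-1}$ sends $V^j_{m-1}$ onto $V^j_n$. Hence this map induces an affine bijection from the range of $\Pi^j_{m-1}$ onto the range of $\Pi^j_n$. The bijection sends the point $\Pi^j_{m-1}X_{m-1}$ to $\Pi^j_nX_n$. It sends the measures $\Pi^j_{m-1}f_m\nu$ and $\Pi^j_{m-1}\nu$ to the conditional laws of $\Pi^j_nX_n$ given $\F_m$ and $\F_{m-1}$, respectively. Multiplying the densities, we obtain for all integers $0\le n<n'$
\begin{equation}\label{eq:chain}
\frac{d\,\Q(\Pi^j_nX_n\in\cdot\,|\F_{n'})}{d\,\Q(\Pi^j_nX_n\in\cdot\,|\F_n)}\big(\Pi^j_nX_n\big)=\lambda^j_{n+1}\cdots\lambda^j_{n'}\qquad\text{a.s.}
\end{equation}

\medskip
{\sc Step 4, upper bound.}
Suppose that either $j=k$, or $0\le j<k$ and $t>1/\chi_{j+1}$. We claim that
\begin{equation}\label{eq:upper}
\limsup_{r\to\infty}\frac{J_r(n)-J_r(n')}r\le(t'-t)H_j .
\end{equation}
Let $\wh X=\Pi F_n(\Pi^j_nX_n)$ and $\wh C_r=\D_r(\wh X)$. The difference
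$$\Pi X-\wh X=\Pi S_n(X_n-\Pi_n^jX_n)$$
vanishes if $j=k$. If $j<k$, it is $o(e^{-r})$ by Lemma \ref{lem:ray}. So the event $B_r$ that $C_r$ and $\wh C_r$ are neighbours occurs for all large $r$.

For $m\in\{n,n'\}$ let $p_m$ and $\wh p_m$ be the conditional laws of $C_r$ and $\wh C_r$ given $\F_m$. Apply Lemma \ref{lem:basic}(1) with $p'(C)$ equal to the sum of $\wh p_m$ over the neighbours of $C$. This gives $\EQ[\1_{B_r}\wh p_m(\wh C_r)/p_m(C_r)]\le3^d$. The same bound holds for the reciprocal ratio. Hence
\begin{equation}\label{eq:hat}
J_r(m)=-\log\wh p_m(\wh C_r)+o(r),\qquad m\in\{n,n'\}.
\end{equation}
The cube $\wh C_r$ is an $\F_n$-measurable function of $\Pi^j_nX_n$. By \eqref{eq:chain}, dividing by $\lambda^j_{n+1}\cdots\lambda^j_{n'}$ turns the law of this point given $\F_{n'}$ into a restriction of its law given $\F_n$. Therefore
$$\EQ\Big[\frac{\wh p_{n'}(\wh C_r)}{\wh p_n(\wh C_r)}\,\frac1{\lambda^j_{n+1}\cdots\lambda^j_{n'}}\,\Big|\,\F_{n'}\Big]\le\sum_{C:\ \wh p_n(C)>0}\frac{\wh p_{n'}(C)}{\wh p_n(C)}\,\wh p_n(C)\le1 .$$
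Together with \eqref{eq:hat} this gives
$$J_r(n)-J_r(n')\le\sum_{m=n+1}^{n'}\log\lambda^j_m+o(r),$$
and \eqref{eq:upper} follows from Birkhoff's theorem.

For $j=0$ the cube $\wh C_r$ is $\F_n$-measurable. So \eqref{eq:hat} also shows that
\begin{equation}\label{eq:end}
J_r(\lfloor tr\rfloor)=o(r)\qquad\text{for }t>1/\chi_1 .
\end{equation}

\medskip
{\sc Step 5, conclusion.}
If $[t,t']$ contains none of the points $1/\chi_j$, then $\eta_k$ is constant on it. In this case \eqref{eq:mono}, \eqref{eq:lower} and \eqref{eq:upper} give
$$\frac{J_r(\lfloor tr\rfloor)-J_r(\lfloor t'r\rfloor)}r\longrightarrow\int_t^{t'}\eta_k .$$
For an arbitrary interval, the limit points of the left-hand side lie in $[0,(t'-t)H_k]$, by \eqref{eq:mono} and the case $j=k$ of \eqref{eq:upper}. Surround the points $1/\chi_j$ by short intervals, add up the increments and use \eqref{eq:end}. We get $J_r(\lfloor tr\rfloor)/r\to\Gamma_k(t)$ for every rational $t\ge0$. Since $\Gamma_k$ is continuous, \eqref{eq:mono} makes the convergence uniform on $[0,T]$.
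\end{proof}

\section{Exact dimensionality -- proof of Theorem \ref{thm:dim} (1) and (2)}\label{sec:exact}

Part (1) is the case $k=\ell$ of part (2). So it suffices to show that
\begin{equation}\label{eq:goal}
\Pi\mu(C_r)=e^{-D_kr+o(r)} .
\end{equation}
The function $\eta_k$ is nonincreasing and has compact support. Hence
\begin{equation}\label{eq:min}
\min_{t\ge0}\big(ht+\Gamma_k(t)\big)=\int_0^\infty\min(h,\eta_k(t))\,dt=D_k .
\end{equation}

\medskip
{\sc Step 1, lower bound.}
Fix $t\ge0$ and let $n=\lfloor tr\rfloor$. Given $\F_n$ and the marked subtree at $\xi|n$, the point $X$ has the law $\mu^{(n)}/|\mu^{(n)}|$. Lemma \ref{lem:basic}(1) with $p'=\Pi\nu_n$ gives
$$\EQ\Big[\frac{|\mu^{(n)}|\,\Pi\nu_n(C_r)}{\Pi\mu^{(n)}(C_r)}\Big]\le1 .$$
By Lemma \ref{lem:ray} and Proposition \ref{prop:mean},
\begin{equation}\label{eq:cyl}
\Pi\mu^{(n)}(C_r)\ge\exp\big(-r(ht+\Gamma_k(t))-o(r)\big).
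\end{equation}
Since $\mu\ge\mu^{(n)}$, taking for $t$ a minimizer in \eqref{eq:min} gives the lower bound in \eqref{eq:goal}.

\medskip
{\sc Step 2, upper bound.}
Choose $T>D_k/h$ and write
$$\mu=\sum_{1\le n\le Tr}\sigma_n+\mu^{(\lfloor Tr\rfloor)} .$$
By Lemma \ref{lem:ray}, the last term has mass at most $e^{-D_kr+o(r)}$. By the same lemma, $|\sigma_n|\le|\mu^{(n-1)}|\le e^{-hn+o(r)}$ uniformly in $n\le Tr$.

The measure $\sigma_n$ is $\F_n$-measurable, while $X$ has the law $\nu_n$ given $\F_n$. So Lemma \ref{lem:basic}(1) gives
$$\EQ\sum_{n\le Tr,\ \sigma_n\ne0}\frac{\Pi\sigma_n(C_r)}{|\sigma_n|\,\Pi\nu_n(C_r)}\le Tr .$$
Thus, uniformly in $1\le n\le Tr$,
$$\Pi\sigma_n(C_r)\le e^{-hn-J_r(n)+o(r)}\le e^{-D_kr+o(r)},$$
where the last inequality uses Proposition \ref{prop:mean} and \eqref{eq:min}. Summing over $n$ completes the proof of \eqref{eq:goal}. \qed

\medskip
Theorem \ref{thm:adhoc} follows from this and \eqref{eq:dimnu}.

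\section{Absolute continuity -- proof of Theorem \ref{thm:ac}}\label{sec:ac}

We keep the notation $\Pi=\Pi^k$ and write $\lambda_m=\lambda^k_m$. By \eqref{eq:chain} and Birkhoff's theorem,
\begin{equation}\label{eq:L}
L_n:=\lambda_1\cdots\lambda_n=\frac{d\,\Pi\nu_n}{d\,\Pi\nu}(\Pi X)=e^{H_kn+o(n)} .
\end{equation}
Since $H_k<\infty$ and $W_i>0$, a.s. each measure $\Pi g_i\nu$, $i\le N$, has a density $l_i$ with respect to $\Pi\nu$.

\begin{lem}\label{lem:sep}
Suppose that a.s. the measures $\Pi g_i\nu$, $i\le N$, are mutually singular. Then $h\le H_k$. Equality implies $\sum_iW_i\,\Pi g_i\nu=\Pi\nu$ a.s.
\end{lem}

\begin{proof}
The sets $\{l_i>0\}$ are disjoint up to $\Pi\nu$-null sets. By Jensen's inequality,
$$e^{h-H_k}\le\EQ\frac1{w_1\lambda_1}=\E\sum_i\Pi\nu(l_i>0)\le1 .$$
If $h=H_k$, both inequalities are equalities. The first then gives $w_1\lambda_1=1$ a.s., i.e. $W_il_i=1$ on $\{l_i>0\}$. The second shows that these sets cover $\Pi\nu$-almost every point. So $\sum_iW_il_i=1$.
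\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
By the differentiation theorem, the limit
$$\Delta=\lim_{r\to\infty}\frac{\Pi\mu(C_r)}{\Pi\nu(C_r)}\in(0,\infty]$$
exists $\Q$-a.s. It is the density on the absolutely continuous part of $\Pi\mu$, and it is infinite on the singular part. Put $\Delta_n=\Delta\circ\vartheta^n$.

\medskip
{\sc Step 1.} Let $H_k<b<b'<h$ and $M_n=\sup_r\Pi\sigma_n(C_r)/\Pi\nu(C_r)$. The dyadic maximal inequality states that
$$\Pi\nu\Big\{y:\ \sup_r\frac{\Pi\sigma_n(\D_r(y))}{\Pi\nu(\D_r(y))}>c\,|\sigma_n|\Big\}\le\frac1c,\qquad c>0 .$$
Condition on $\F_n$ and use \eqref{eq:L}. We see that $M_n<\infty$ a.s. and that
$$\Q\big(M_n>e^{b'n}|\sigma_n|,\ L_n\le e^{bn}\big)\le e^{(b-b')n}.$$
So $M_n\le e^{b'n}|\sigma_n|\le e^{(b'-h)n+o(n)}$ for all large $n$. Since $|\mu^{(n)}|\to0$, we have $\mu=\sum_n\sigma_n$, and therefore $\Delta\le\sum_nM_n<\infty$. This proves (1).

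\medskip
{\sc Step 2.} Now let $h$ be arbitrary. We show that $\Q(\Delta<\infty)$ is $0$ or $1$. Given the flag and the family at the root, $\Pi g_i\mu(i)$ has the mean $\Pi g_i\nu$. So it is a.s. carried by $\{l_i>0\}$, where $\Pi g_i\nu$ and $\Pi\nu$ are equivalent. Its singular part with respect to $\Pi g_i\nu$ is therefore singular with respect to $\Pi\nu$ as well.

On $\{\xi_1=i\}$, the event $\{\Delta_1=\infty\}$ corresponds to this singular part, through the affine bijection used for \eqref{eq:chain}. Since $\Pi\mu\ge W_i\Pi g_i\mu(i)$, it follows that $\{\Delta_1=\infty\}\subset\{\Delta=\infty\}$ a.s. The two events have the same probability, so the claim follows from ergodicity.

\medskip
{\sc Step 3.} Suppose that $\Delta<\infty$ a.s. Let $y=\Pi X$, and let $\m_y$ be the conditional law of $\xi$ given the tree, the flag and $y$. The density of $\Pi\mu^{(n)}$ with respect to $\Pi\nu$ at $y$ is $w_1\cdots w_nL_n\Delta_n$. Hence
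$$\m_y[\xi|n]=w_1\cdots w_nL_n\,\Delta_n/\Delta .$$
For $n=1$ the left-hand side is at most $1$, so $\log\Delta-\log\Delta_1\ge\log(w_1\lambda_1)$. Lemma \ref{lem:basic}(3) applies to $\log\Delta$ and gives
\begin{equation}\label{eq:post}
-\EQ\log\m_y[\xi|1]=h-H_k,\qquad\m_y[\xi|n]=e^{-(h-H_k)n+o(n)} .
\end{equation}
In particular $h\ge H_k$.

If $h=H_k$, then $\m_y[\xi|1]=1$ a.s. This means that the densities $l_i'$ of the measures $\Pi g_i\mu(i)$ with respect to $\Pi\nu$ satisfy $\int l'_il'_j\,d\Pi\nu=0$ for $i\ne j$. Given the flag and the family at the root, the $l'_i$ are independent, with means $l_i$. Hence $\int l_il_j\,d\Pi\nu=0$, and Lemma \ref{lem:sep} gives $\sum_iW_i\Pi g_i\nu=\Pi\nu$ a.s.

Thus under the hypotheses of (2) we cannot have $\Delta<\infty$ a.s. By Step 2, $\Delta=\infty$ a.s., which proves (2).
\end{proof}

\section{Slices -- proof of Theorem \ref{thm:dim} (3)}\label{sec:slices}

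Let $y=\Pi X$ and $C_r=\D_r(y)$ as before, and put $C_r^*=\D_r(X)$. We have to show that $\mu_y(C^*_r)=e^{-(D_\ell-D_k)r+o(r)}$. In this section every conditioning includes the tree and the flag.

\medskip
{\sc Step 1, lower bound.}
Given $y$, the cube $C^*_r$ has the law $\mu_y$. Compare this law with $p'=\mu(\,\cdot\,|\,\Pi^{-1}C_r)$. By Lemma \ref{lem:basic}(1) and (2),
$$\mu_y(C_r^*)\ge e^{-o(r)}\,\frac{\mu(C^*_r\cap\Pi^{-1}C_r)}{\Pi\mu(C_r)} .$$
Given $C^*_r$, the cube $C_r$ is one of a bounded number of cubes meeting $\Pi C_r^*$. Taking for $p'$ the indicator of this set of cubes, we get $\mu(C_r^*\cap\Pi^{-1}C_r)\ge e^{-o(r)}\mu(C^*_r)$. Now \eqref{eq:goal}, used for $k$ and for $\ell$, gives
$$\mu_y(C^*_r)\ge e^{-(D_\ell-D_k)r-o(r)} .$$
If $h\le H_k$, then $D_\ell=D_k$ and the proof is complete.

\medskip
{\sc Step 2, upper bound.}
Let $h>H_k$. Then $\Delta<\infty$ a.s. by Theorem \ref{thm:ac}(1), so \eqref{eq:post} holds. Put $n=\lfloor r/\chi_k\rfloor$. Given $y$ and $C^*_r$, the vertex $\xi|n$ has the law
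$$p(v)=\frac{\m_y([v]\cap\pi^{-1}C_r^*)}{\mu_y(C_r^*)}\le\frac{\m_y[v]}{\mu_y(C^*_r)} .$$
Compare it with the probability vector $p'(v)=\m([v]\cap\pi^{-1}C^*_r)/\mu(C^*_r)$. Lemma \ref{lem:basic} gives
$$\mu_y(C^*_r)\le e^{o(r)}\,\m_y[\xi|n]\,\frac{\mu(C^*_r)}{\mu^{(n)}(C^*_r)} .$$
Insert \eqref{eq:post}, and use \eqref{eq:goal} and \eqref{eq:cyl} with $\ell$ in place of $k$. We obtain
$$\frac1r\log\mu_y(C^*_r)\le-D_\ell+\frac{H_k}{\chi_k}+\Gamma_\ell(1/\chi_k)+o(1).$$
We have $\eta_k=H_k$ on $[0,1/\chi_k)$ and $\eta_k=\eta_\ell$ on $[1/\chi_k,\infty)$. Hence $H_k/\chi_k+\Gamma_\ell(1/\chi_k)=\Gamma_k(0)$. This equals $D_k$, because $h>H_k$. \qed

\section{Random recursive sets -- proof of Theorem \ref{thm:sets}}\label{sec:sets}

\subsection{Zariski dense linear parts}
Suppose that $\theta$ is finitely supported and that the linear parts generate a Zariski dense subgroup of ${\rm GL}_d(\R)$. Then the Lyapunov spectrum is simple \cite{GM}, so $\ell=d$. We use the following result, in which no separation is assumed.

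\begin{thm}[{\cite[Theorem 1.3]{LPZ}}]\label{thm:LPZ}
Let $\nu$ be the stationary measure of a finite family of invertible affine contractions of $\R^d$ with positive weights and Zariski dense linear parts. Then for $0\le k<d$ and almost every Oseledets flag, $\dim_H\Pi^k\nu=\min(k,\dim_H\nu)$.
\end{thm}

Let $\Lambda$ be the piecewise linear function on $[0,d]$ with $\Lambda(0)=0$ and slope $\chi_j$ on $[j-1,j]$.

\begin{lem}\label{lem:lyap}
Assume {\rm(W)}, and let $\theta$ be supported by finitely many contractions with Zariski dense linear parts. If a.s. the measures $g_i\nu$, $i\le N$, are mutually singular, then $\Lambda(\dim\mu)=h$ a.s. on $\{\mu\ne0\}$.
\end{lem}

\begin{proof}
By \eqref{eq:dimnu} and Theorem \ref{thm:LPZ}, $H_k=\Lambda(\min(k,\dim\nu))$ for $0\le k\le d$. By Lemma \ref{lem:sep}, $h\le H_d$. So $h=\Lambda(s)$ for some $s\le\dim\nu$, and then $\min(h,H_k)=\Lambda(\min(k,s))$. Theorem \ref{thm:dim} gives $\dim\mu=s$.
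\end{proof}

To find cascades on $K$ of almost maximal dimension, we insert short random words between long ones. Deterministic approximation results of this kind are due to Morris, Shmerkin \cite{MSh} and Morris, Sert \cite{MSe}. From now on the $a_i$ are as in Theorem \ref{thm:sets}.

\begin{lem}\label{lem:connect}
For every $\eps>0$ there are $L\ge1$ and $c<\infty$ with the following property. Let $n\ge1$, let $u$ be a random word in $I^n$ with any law, and let $u'$ be uniform in $I^L$ and independent of $u$. If $B_1,B_2,\dots$ are i.i.d. copies of $a_{uu'}$, then for $0\le s\le d$
$$\lim_{m\to\infty}\frac1m\E\log\varphi^s(B_m\cdots B_1)\ge\E\log\varphi^s(a_u)-\eps n-c .$$
\end{lem}

\begin{proof}
Both sides are linear in $s$ between consecutive integers, and $\varphi^0$, $\varphi^d$ are multiplicative. So we may take $s=k\in\{1,\dots,d-1\}$. Then $\varphi^k(a_u)=\|b_u\|$, where $b_u=\wedge^ka_u$. There is $c_0>0$ such that $\|b_u\|\le1$ and $\|b_u^{-1}\|\le e^{c_0|u|}$ for all words $u$ and all $k$.

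By Zariski density, the semigroup generated by the $b_i$ is strongly irreducible and proximal \cite{GM}. Hence, as $L\to\infty$, the law of the direction of $b_{u'}x$ converges weakly, uniformly in $x\ne0$, to a measure which gives no mass to hyperplanes \cite[Part A, Chapter III]{BL}. The set of hyperplanes is compact. So we can choose $\delta\in(0,1)$ and then $L$ such that, for all $k$ and all unit vectors $x,z\in\wedge^k\R^d$,
$$\P\big(|\langle z,b_{u'}x\rangle|<\delta|b_{u'}x|\big)\le\eps/c_0 .$$
Let $z_u$ be a top right singular vector of $b_u$. Then
$$|b_ub_{u'}x|\ge\|b_u\|\max\big(|\langle z_u,b_{u'}x\rangle|,\ e^{-c_0n}|b_{u'}x|\big).$$
It follows that for every unit vector $x$
$$\E\log|b_{uu'}x|\ge\E\log\|b_u\|-\eps n+\log\delta-c_0L .$$
Applying this bound successively to $B_1,\dots,B_m$ proves the lemma.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
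Comparing volumes in assumption (2) gives $P(d)=\log\sum_iq_i|\det a_i|\le0$. So $P$ has a unique zero $s_0\in(0,d]$.

\medskip
{\sc Step 1, upper bound.}
This is the covering argument of \cite{Fa2}. We may assume $s_0<d$. Let $s_0<s\le d$ and write $s=k+\tau$ with $0<\tau\le1$. The sum of $\varphi^s(a_u)$ over all vertices $u$ of the tree has the mean $\sum_n\Sigma_n(s)<\infty$, so it is a.s. finite.

Given $\eps\in(0,1)$, stop each ray at the first $u$ with $\alpha_{k+1}(a_u)\le\eps$. For such $u$ the number $\alpha_{k+1}(a_u)$ is comparable to $\eps$. The set $\phi_u\overline O$ is covered by
$$O\big(\alpha_1\cdots\alpha_k\,\alpha_{k+1}^{-k}\big)=O\big(\varphi^s(a_u)\,\eps^{-s}\big)$$
cubes of side $\eps$. These sets cover $K$. Hence $\overline{\dim}_BK\le s$ a.s., and so $\overline{\dim}_BK\le s_0$ a.s.

\medskip
{\sc Step 2, a cascade on $K$.}
Let $0<s<s_0$ and $\eps=P(s)/2>0$. Take $L$ and $c$ from Lemma \ref{lem:connect}. For $n\ge1$ define a probability vector on $I^n$ by $p_u=q_u\varphi^s(a_u)/\Sigma_n(s)$. Consider the random family
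$$\Big(\frac{p_u|I|^{-L}}{q_{uu'}},\ \phi_{uu'}\Big),\qquad u\in I^n,\ u'\in I^L,\quad uu'\text{ a vertex of the tree}.$$
The word $uu'$ is a vertex with probability $q_{uu'}$. So the measure $\theta$ of this family is the law of $\phi_{uu'}$, where $u$ has the law $p$ and $u'$ is uniform and independent of $u$. By \eqref{eq:P}, its entropy satisfies
$$h=\E\log\frac{q_uq_{u'}|I|^L}{p_u}\ge nP(s)-\E\log\varphi^s(a_u)+L\log\min_iq_i .$$
The limit in Lemma \ref{lem:connect} equals $-\Lambda(s)$. Therefore
$$h-\Lambda(s)\ge\eps n-c+L\log\min_iq_i .$$
We fix $n$ so large that $h>\Lambda(s)>0$. Then (W) and (G) hold. The resulting measure $\mu$ is carried by $K$, and it is a.s. nonzero on $\{K\ne\emptyset\}$.

\medskip
{\sc Step 3, lower bound.}
We check the hypotheses of Lemma \ref{lem:lyap}. The semigroup generated by the $a_i$ is Zariski dense, since its Zariski closure is a group. The group generated by the matrices $a_{uu'}$ contains the $(n+L)$-th power of every element of this semigroup. So its Zariski closure contains the $(n+L)$-th power of every invertible matrix. It therefore contains a neighbourhood of the identity, and it is all of ${\rm GL}_d(\R)$.

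Next let $K_0\supset K$ be the attractor of the full system $(\phi_i)_{i\in I}$. Since $K_0\cap O\neq\emptyset$, there is a word $v$, of length divisible by $n+L$, with $\phi_vK_0\subset O$. Every block $uu'$ has positive probability, so an i.i.d. sequence of blocks a.s. contains $v$. As each $\phi_i$ maps $O$ into itself, this gives $\nu(O)=1$. For distinct vertices $uu'$ of generation $n+L$ the sets $\phi_{uu'}O$ are disjoint. Hence the corresponding measures $\phi_{uu'}\nu$ are mutually singular.

Lemma \ref{lem:lyap} now gives $\Lambda(\dim\mu)=h>\Lambda(s)$. Thus $\dim_HK\ge\dim\mu>s$ a.s. on $\{K\ne\emptyset\}$. Letting $s\uparrow s_0$ along a sequence and using Step 1 finishes the proof.
\end{proof}

\appendix
\section{List of symbols}
\noindent
\begin{tabularx}{\textwidth}{cX}
$C_r$, $C_r^*$ & the cubes of $\D_r$ containing $\Pi X$ and $X$\\
$D_k$ & dimension of $\Pi^k\mu$\\
$F_n$, $S_n$ & composition of the first $n$ maps along the ray, and its linear part\\
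$h$, $H_j$ & entropy of the cascade; Furstenberg entropies \eqref{eq:H}\\
$J_r(n)$ & $-\log\Pi\nu_n(C_r)$, equal to $r\,\Gamma_k(n/r)+o(r)$\\
$\m$, $\mu$, $\nu$ & cascade measure on rays, its image in $\R^d$, and $\E\mu$\\
$\mu^{(n)}$, $\sigma_n$ & parts of $\mu$ from rays through $\xi|n$, and from rays leaving $\xi$ at step $n$\\
$\nu_n$ & $F_n\nu$, the law of $X$ given $\F_n$\\
$\Q$, $\theta$ & Peyri\`ere measure; law of the maps along a $\Q$-typical ray\\
$V^j$, $\Pi^j$ & Oseledets flag; orthogonal projection with kernel $V^j$
\end{tabularx}

\end{document}
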